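\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The Lusin theorem by a single cosine series]{The Lusin theorem for higher-order derivatives\\ by a single cosine series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\l asz and Mirra proved that arbitrary measurable functions $f_\alpha$, $|\alpha|=m$, are almost everywhere the $m$th derivatives of a $C^{m-1}$ function whose derivatives of order $m-1$ have any prescribed modulus of continuity weaker than Lipschitz. We give a short, self-contained proof of the full theorem. It does not use the theorems of Alberti and Francos, and it replaces two nested iterations by one geometric series. It rests on the fact that $(1-\cos t)^p$ has mean less than $1$ when $0<p<1$.
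\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,m\ge1$ and a continuous function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$ and $\mu(s)=O(s)$ as $s\to\infty$. A function $g\in C^{m-1}(\R^n)$ is \emph{$m$ times differentiable at $x$} if each $D^\gamma g$, $|\gamma|=m-1$, is Fr\'echet differentiable at $x$. We give a new proof of the following result.

\begin{theorem}[Haj\l asz--Mirra {\cite[Theorem 1.1]{HM}}]\label{HM}
Let $\Omega\subset\R^n$ be open, let $f_\alpha:\Omega\to\R$, $|\alpha|=m$, be measurable, and let $\sigma>0$. There is $g\in C^{m-1}(\R^n)$ that is $m$ times differentiable a.e.\ and satisfies
\begin{enumerate}
\item[(i)] $D^\alpha g=f_\alpha$ a.e.\ on $\Omega$ for $|\alpha|=m$;
\item[(ii)] $\|D^\gamma g\|_{L^\infty(\R^n)}<\sigma$ for $|\gamma|\le m-1$;
\item[(iii)] $|D^\gamma g(x)-D^\gamma g(y)|\le\sigma|x-y|$ for $x,y\in\R^n$ and $|\gamma|\le m-2$;
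\item[(iv)] $\mu(|x-y|)\,|D^\gamma g(x)-D^\gamma g(y)|\le|x-y|$ for $x,y\in\R^n$ and $|\gamma|=m-1$.
\end{enumerate}
The derivatives of order $m-1$ can be taken $\lambda$-H\"older continuous for all $\lambda\in(0,1)$ simultaneously.
\end{theorem}

\subsection*{Previous results and proofs}
The existence of $g\in C^{m-1}$ satisfying (i) is due to Lusin \cite{Lu} for $n=m=1$, to Moonens and Pfeffer \cite{MP} for $m=1$, and to Francos \cite{Fr} in general. The only earlier proof of Theorem~\ref{HM} that we know is the one in \cite{HM}. It has four steps, of which the first two are quoted from \cite{Fr}.
\begin{enumerate}
\item[(A)] Reduce to continuous data, and solve $D^\alpha g=f_\alpha$ approximately on a large compact set by cutting off polynomials on small cubes.
\item[(B)] Iterate (A) infinitely often to obtain a $C^m$ function that solves the equation exactly on a large compact set, with bounds on its derivatives. This is Alberti's theorem \cite{Al} and its extension \cite[Theorem 2.4]{Fr}.
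\item[(C)] Derive the modulus of continuity from these bounds \cite[Lemma 2.1]{HM}.
\item[(D)] Iterate (B) and (C) infinitely often, as in \cite{MP,Fr}. Each new term is supported off the earlier compact sets and is bounded by the squared distance to them.
\end{enumerate}
Li \cite{Li} proposed a different approach to (A) for $m=1$, keeping (B). Other later work extends these results to metric measure spaces \cite{Da}, Radon measures \cite{MS,DM}, nonlocal gradients \cite{Do} and causal functions \cite{Ol}.

\subsection*{What is new}
We obtain $g$ directly as the sum of one series of modulated cosines. There are no cubes, compact sets or exhaustions, and the equation is never solved exactly at an intermediate stage. Beyond calculus, we use only Tonelli's theorem, dominated convergence, and the density of $C_c^\infty$ in $L^p$.

The idea is visible when $n=m=1$. If the current error $a$ is smooth and $\delta$ is small, then $h=\delta a\sin(x/\delta+t)$ is uniformly small, and the new error $a-h'$ is close to $a\,(1-\cos(x/\delta+t))$. On average over $t$, this multiplies $\int|a|^{1/2}$ by
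\[
\frac1{2\pi}\int_0^{2\pi}\sqrt{1-\cos t}\,dt=\frac{2\sqrt2}{\pi}<1 .
\]
Moreover, all difference quotients of $h$ based at $x$ are bounded by $|a(x)|$ plus a small error. So the errors decay geometrically, and the sum of the corrections can be differentiated term by term almost everywhere.

The argument gives somewhat more at no extra cost. For $u\in C^{m-1}(\R^n)$ and $x\ne y$ put
\begin{gather*}
Qu(x,y)=\max_{|\gamma|=m-1}\frac{|D^\gamma u(y)-D^\gamma u(x)|}{|y-x|},
\qquad Lu(x)=\sup_{z\ne 0}Qu(x,x+z),\\
\|u\|=\max_{|\gamma|\le m-1}\|D^\gamma u\|_\infty+\sup_{x\ne y}\mu(|x-y|)\,Qu(x,y).
\end{gather*}
The function $Lu$ is lower semicontinuous, being a supremum of continuous functions. We write $D^mu=(D^\alpha u)_{|\alpha|=m}\in\R^N$, where $N$ is the number of multi-indices of length $m$.

\begin{theorem}\label{main}
Let $\nu$ be a finite Borel measure on $\R^n$, let $0<p<1$, let $f\in L^p(\nu;\R^N)$, and let $\eps>0$. There is $g\in C^{m-1}(\R^n)$ with $\|g\|\le\eps$ such that, at $\nu$-a.e.\ point, $g$ is $m$ times differentiable and $D^mg=f$. Moreover,
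\begin{equation}\label{Lp}
\int(Lg)^p\,d\nu\le C(n,m,p)\int|f|^p\,d\nu .
\end{equation}
\end{theorem}

We have not seen \eqref{Lp} in the literature. It fails for $p=1$; see Section~\ref{rem}.

\begin{proof}[Theorem \ref{main} implies Theorem \ref{HM}]
Extend $f=(f_\alpha)$ by zero, and change it on a null set so that it is Borel. The measure $d\nu=e^{-|x|}(1+|f|)^{-1}dx$ is finite and has the same null sets as Lebesgue measure, and $f\in L^{1/2}(\nu;\R^N)$. Apply Theorem~\ref{main} with $p=1/2$ and $\eps<\min\{1,\sigma/\sqrt n\}$. Then (i), (ii) and (iv) are immediate, and (iii) follows from the mean value theorem. For the last assertion, add $1/\log(1+1/s)$ to $\mu(s)$ for $s>0$. This preserves the hypotheses on $\mu$, and $s\log(1+1/s)\le C_\lambda s^\lambda$ for all $s>0$ and $0<\lambda<1$.
\end{proof}

\subsection*{Sources of the ideas}
The factors $1-\cos$ are those of a Riesz product \cite{Ri}. Correcting an error by fast plane waves with slowly varying amplitudes goes back to Nash \cite{Na}. That a function and its derivative decouple in $L^p$ for $p<1$ was observed by Douady and Peetre \cite{Pe}. Successive approximation in $L^p$ with $p<1$ is familiar from Aleksandrov's construction of inner functions \cite{Ak}. Averaging over a phase is a standard device, which Oleinik \cite[Proposition 3.1]{Ol} also uses, within Alberti's scheme. No result from these papers is needed below.

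\section{Proof of Theorem \ref{main}}

By strict concavity, $(1-\cos t)^p<1-p\cos t$ whenever $\cos t\neq0$. Hence
\[
\theta:=\frac1{2\pi}\int_0^{2\pi}(1-\cos t)^p\,dt<1 .
\]

The vectors $(\xi^\alpha)_{|\alpha|=m}$, $\xi\in\R^n$, span $\R^N$, because a vector orthogonal to all of them is the list of coefficients of a polynomial that vanishes identically. Fix $\xi_1,\dots,\xi_N\in\R^n$, depending only on $n$ and $m$, such that the vectors $v_j=(\xi_j^\alpha)_{|\alpha|=m}$ form a basis. Let $c=\max_j|v_j|$. For $r=\sum_ja_jv_j\in L^p(\nu;\R^N)$ put
\[
[r]=\sum_{j=1}^N\int|a_j|^p\,d\nu .
\]
This is comparable to $\int|r|^p\,d\nu$, and it is subadditive because $|a+b|^p\le|a|^p+|b|^p$. Recall that $C_c^\infty(\R^n)$ is dense in $L^p(\nu)$; this follows from its density in $L^1(\nu)$ by truncation and H\"older's inequality.

\begin{lemma}
For every $r\in L^p(\nu;\R^N)$ and $\eta>0$ there is $h\in C_c^\infty(\R^n)$ with
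\[
[r-D^mh]\le\theta[r]+\eta,\qquad \int(Lh)^p\,d\nu\le c^p[r]+\eta,\qquad \|h\|\le\eta .
\]
\end{lemma}

\begin{proof}
By density and subadditivity we may assume that $r=\sum_ja_jv_j$ with $a_j\in C_c^\infty(\R^n)$. For $0<\delta<1$ and $t\in[0,2\pi]$ let
\[
h(x)=\delta^m\sum_ja_j(x)\cos\Big(\frac{\xi_j\cdot x}{\delta}+t-\frac{m\pi}2\Big).
\]
Below, the constants in $O(\cdot)$ do not depend on $\delta$, $t$, $x$ or $y$. By the Leibniz rule,
\begin{equation}\label{leib}
D^\gamma h=O(\delta)\quad\text{for }|\gamma|<m,\qquad
D^mh(x)=\sum_ja_j(x)\cos\Big(\frac{\xi_j\cdot x}{\delta}+t\Big)v_j+O(\delta).
\end{equation}
Since $\nu$ is finite, it follows that
\[
[r-D^mh]\le\sum_j\int|a_j(x)|^p\Big(1-\cos\Big(\frac{\xi_j\cdot x}{\delta}+t\Big)\Big)^p d\nu(x)+O(\delta^p).
\]
By Tonelli's theorem, the sum on the right has mean $\theta[r]$ over $t\in[0,2\pi]$. So for each $\delta$ we can fix $t$ with $[r-D^mh]\le\theta[r]+O(\delta^p)$.

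Next,
\begin{equation}\label{quot}
Qh(x,y)\le
\begin{cases}
c\sum_j|a_j(x)|+O(\sqrt\delta)&\text{if }0<|x-y|\le\sqrt\delta,\\[2pt]
O(\delta)/|x-y|&\text{if }|x-y|>\sqrt\delta .
\end{cases}
\end{equation}
The first line follows from the mean value theorem and the second part of \eqref{leib}, because $a_j=a_j(x)+O(\sqrt\delta)$ on the segment from $x$ to $y$. The second line follows from the first part of \eqref{leib}.

By \eqref{quot} we have $Lh\le c\sum_j|a_j|+O(\sqrt\delta)$, and so $\int(Lh)^p\,d\nu\le c^p[r]+O(\delta^{p/2})$. Finally, $\mu(s)\le K(1+s)$ for some $K$ and all $s\ge0$, so \eqref{leib} and \eqref{quot} give
\[
\|h\|\le O(1)\max_{0\le s\le\sqrt\delta}\mu(s)+O(\sqrt\delta).
\]
This tends to $0$ with $\delta$. Hence all three inequalities hold when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $[f]=0$, take $g=0$. Otherwise fix $\kappa\in(\theta,1)$ and put $r_0=f$. For $k\ge1$ let $h_k$ be given by the Lemma with
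\[
r=r_{k-1},\qquad \eta=\min\{2^{-k}\eps,\ (\kappa-\theta)\kappa^{k-1}[f]\},
\]
and put $r_k=r_{k-1}-D^mh_k$. By induction,
\begin{equation}\label{geom}
[r_k]\le\kappa^k[f],\qquad \int(Lh_k)^p\,d\nu\le(c^p+1)\kappa^{k-1}[f],\qquad\|h_k\|\le2^{-k}\eps .
\end{equation}
The series $g=\sum_kh_k$ therefore converges uniformly, together with its derivatives of order less than $m$. Thus $g\in C^{m-1}(\R^n)$ and $Qg\le\sum_kQh_k$. This gives $\|g\|\le\eps$. It also gives $(Lg)^p\le\sum_k(Lh_k)^p$, and hence \eqref{Lp}.

By \eqref{geom}, the function $\sum_k\big(|r_k|^p+(Lh_k)^p\big)$ is $\nu$-integrable, so it is finite at $\nu$-a.e.\ $x$. Fix such an $x$. Since $r_k(x)\to0$ and $p<1$,
\[
\sum_kD^mh_k(x)=f(x)\qquad\text{and}\qquad\sum_kLh_k(x)<\infty .
\]
Let $|\gamma|=m-1$, and put $u_k=D^\gamma h_k$ and $w=(f_{\gamma+e_i}(x))_{i=1}^n=\sum_k\nabla u_k(x)$. For $y\ne x$,
\[
\frac{|D^\gamma g(y)-D^\gamma g(x)-w\cdot(y-x)|}{|y-x|}
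\le\sum_k\frac{|u_k(y)-u_k(x)-\nabla u_k(x)\cdot(y-x)|}{|y-x|}.
\]
The $k$th term on the right tends to $0$ as $y\to x$. It is at most $2Lh_k(x)$, because $|\nabla u_k(x)|\le Lh_k(x)$. By dominated convergence the sum tends to $0$. So $D^\gamma g$ is differentiable at $x$ with gradient $w$. That is, $g$ is $m$ times differentiable at $x$ and $D^mg(x)=f(x)$.
\end{proof}

\section{Remarks}\label{rem}

\subsection*{Other measures}
For Borel data, Theorem~\ref{HM} remains true when ``a.e.''\ refers to any $\sigma$-finite Borel measure $\rho$ on $\R^n$. In the deduction from Theorem~\ref{main}, replace $e^{-|x|}dx$ by $\varphi\,d\rho$, where $\varphi$ is strictly positive and $\rho$-integrable. The corresponding extension of Alberti's theorem to Radon measures is \cite[Theorem 2.1]{MS}.

\subsection*{Estimate \eqref{Lp} fails for $p=1$}
Let $n=2$ and $m=1$, let $\nu$ be Lebesgue measure on the unit disc $B$, and let $f=(2x_2,-2x_1)$. This is the field used in \cite{HM} to construct horizontal graphs in the Heisenberg group. Suppose that $g$ is continuous, $\nabla g=f$ a.e.\ in $B$, and $Lg\in L^1(B)$. By dominated convergence, the difference quotients of $g$ in the coordinate directions converge in $L^1(B)$ to the components of $f$. So $f$ is the distributional gradient of $g$ in $B$. This is impossible, since $\partial_1f_2-\partial_2f_1=-4$.

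\end{document}
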